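\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\aAL}{\alpha^{\rm AL}}

\begin{document}

\begin{center}
{\LARGE\bf Exact Moving Pulses in an Open Set of Generalized Discrete Nonlinear Schr\"odinger Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}
{\bf Abstract}

The generalized cubic discrete nonlinear Schr\"odinger equation has nine free coefficients. Moving pulses are known in closed form on a six-dimensional subset of this parameter space. We prove that exponentially localized pulses which move without radiation exist on an open subset of the whole nine-dimensional space, and that they form one-parameter families. This set has density one at the Ablowitz-Ladik model. It also contains almost every point of an explicit, unbounded, eight-dimensional half-hyperplane. Near the Ablowitz-Ladik model, the five conditions required for the closed-form pulse are replaced by a single explicit selection rule. The proofs use no spectral assumptions and no numerical input.

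\section{Introduction}

Discrete nonlinear Schr\"odinger (DNLS) equations describe waveguide arrays, condensates in optical lattices and many other discrete media \cite{book}. A basic question about them is whether a localized pulse can travel without losing energy. It can in the integrable Ablowitz-Ladik (AL) model \cite{al}. In general, however, a moving pulse resonates with at least one linear wave, and it survives only if the amplitude of that wave vanishes exactly. In other words, it must be an embedded soliton \cite{ymk,ob}.

Pelinovsky \cite{pel} posed this question for the lattices
\be\label{dnls}
 i\dot u_n+u_{n+1}+u_{n-1}-2u_n+f(u_{n-1},u_n,u_{n+1})=0
\ee
with the general symmetric, reversible, gauge covariant cubic term
\begin{align}\label{f}
 f={}&\alpha_1|u_n|^2u_n+\alpha_2|u_n|^2(u_{n+1}+u_{n-1})
 +\alpha_3u_n^2(\bar u_{n+1}+\bar u_{n-1})
 +\alpha_4u_n(|u_{n+1}|^2+|u_{n-1}|^2)\nonumber\\
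 &+\alpha_5u_n(\bar u_{n+1}u_{n-1}+\bar u_{n-1}u_{n+1})
 +\alpha_6\bar u_n(u_{n+1}^2+u_{n-1}^2)+\alpha_7\bar u_nu_{n+1}u_{n-1}\nonumber\\
 &+\alpha_8(|u_{n+1}|^2u_{n+1}+|u_{n-1}|^2u_{n-1})
 +\alpha_9(\bar u_{n-1}u_{n+1}^2+\bar u_{n+1}u_{n-1}^2)\nonumber\\
 &+\alpha_{10}(|u_{n+1}|^2u_{n-1}+|u_{n-1}|^2u_{n+1}).
\end{align}
The real coefficients are normalized by the continuity constraint
\be\label{cont}
 \alpha_1+\alpha_7+2(\alpha_2+\alpha_3+\alpha_4+\alpha_5+\alpha_6+\alpha_8+\alpha_9+\alpha_{10})=2,
\ee
which defines a nine-dimensional space $\cA\subset\mathbb R^{10}$. The AL model is the point $\aAL$ whose only nonzero coordinate is $\alpha_2=1$.

Khare, Dmitriev and Saxena \cite{kds} found moving dn, cn and sech solutions of Eq.~(\ref{dnls}) when $\alpha_1=\alpha_8=0$. Their pulse requires one further constraint. It therefore exists on a six-dimensional subset of $\cA$, and its width and velocity are in general fixed by the model.

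The closest later work is that of Pelinovsky, Melvin and Champneys \cite{pmc}. Building on the normal form of Refs.~\cite{pr,pel}, they studied persistence of pulses by the implicit function theorem in exponentially weighted spaces. They found one-parameter families in a translationally invariant lattice and no persistence in the Salerno model. Their Melnikov calculation rests on assumptions about the spectrum of the linearization, which they checked numerically. Other pulses of the Salerno model were computed in Ref.~\cite{mcp}. For general perturbations of the AL model, a necessary condition for persistence is given in Ref.~\cite{bmr}, and a formal theory of the radiation in Ref.~\cite{dmr}.

Here we follow the general strategy of Ref.~\cite{pmc}, but we solve the linearized problems exactly and evaluate the Melnikov function in closed form for all ten terms of Eq.~(\ref{f}). Let $\cP$ be the {\em interior}, in $\cA$, of the set of models that have a one-parameter family of moving pulses, not counting translations and phase rotations. To our knowledge, it has not been proved before that $\cP$ is nonempty. We show that
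\begin{itemize}
\item $\cP$ has density one at $\aAL$;
\item $\cP$ contains almost every model of Ref.~\cite{kds} whose pulse has a single resonance;
\item $\cP$ contains the half-hyperplane of $\cA$ given by
\[
 \alpha_1+2\alpha_4-2\alpha_5-2\alpha_6+\alpha_7=0,\qquad
 \alpha_2-\alpha_3+3\alpha_8-\alpha_9-\alpha_{10}>0,
\]
except possibly for an explicit sequence of seven-dimensional slices.
\end{itemize}
The new pulses solve Eq.~(\ref{dnls}) exactly, although they are not given in closed form.

Section~\ref{Sec:An} contains the selection rule and the three constructions. In Sec.~\ref{Sec:Dis} we discuss particular models and comment on periodic waves. Section~\ref{Sec:Con} gives a summary and open problems. The algebraic identities behind the selection rule are derived in the Appendix.

\section{Analytical results}\label{Sec:An}

\subsection{Profile equation}\label{Sec:Prof}

For $\mu>0$ and integer $j$, let $Z^j$ be the space of complex functions $\phi$ with $\cosh(\mu z)\phi\in H^j(\mathbb R)$. We regard it as a real Hilbert space with norm $\|\cdot\|_j$. Let $X^j$ be the subspace on which $\phi(-z)=\bar\phi(z)$. The Fourier transform $\hat\phi(\xi)=\int e^{-i\xi z}\phi\,dz$ of an element of $X^j$ is real for real $\xi$. A {\em moving pulse} is a solution
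\be\label{ansatz}
 u_n=e^{i(kn-\omega t)}\phi(n-vt),\qquad v\ne0,\qquad 0\ne\phi\in Z^1\ \mbox{for some }\mu>0.
\ee
The reflection $n\to-n$ allows us to take $v>0$. We trade $v$ and $\omega$ for the parameters $\beta>0$ and $0<k<\pi$ of the AL soliton:
\be\label{vw}
 v=2\sigma\sin k,\qquad \omega=2-2c\cos k,\qquad
 s=\sinh\beta,\quad c=\cosh\beta,\quad\sigma=s/\beta.
\ee
With $\phi_\pm(z)=\phi(z\pm1)$, Eq.~(\ref{dnls}) becomes
\begin{gather}
 F(\phi;\beta,k,\alpha)\equiv\cD\phi+f_k(\phi;\alpha)=0,\label{prof}\\
 \cD\phi=-iv\phi'+(\omega-2)\phi+e^{ik}\phi_++e^{-ik}\phi_-,\qquad
 f_k(\phi;\alpha)=f(e^{-ik}\phi_-,\phi,e^{ik}\phi_+).\nonumber
\end{gather}
The map $F$ is real analytic in all its arguments, and takes $Z^1$ to $Z^0$ and $X^1$ to $X^0$. Its zeros are smooth functions because $v\ne0$.

The symbol of $\cD$ is
\be\label{D}
 D(\xi)=2\sin k\,[\sigma\xi-\sin\xi-(c-\cos\xi)\cot k].
\ee
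Its real zeros $q$ are the resonances, and there is always at least one. Let $\cR$ be the set of $(\beta,k)$ for which there is exactly one and it is simple. Since $D'=v-2\sin(k+\xi)$, all points with $v>2$ belong to $\cR$. So do all points with $\pi/6\le k\le5\pi/6$ (Sec.~\ref{Sec:Dis}).

In horizontal strips $D=v\xi+O(1)$. We may thus choose $\mu<\beta$ so that all zeros of $D$ with $|\im\xi|\le\mu$ are real. Plancherel's theorem on the lines $\im\xi=\pm\mu$ then gives $\|\phi\|_1\le C\|\cD\phi\|_0$. The set $\cR$ is open, $q(\beta,k)$ is analytic on it, and $\mu$ can be taken locally constant there. On $\cR$ the Paley-Wiener theorem gives $\cD X^1=\{g\in X^0:\hat g(q)=0\}$. The operator $\partial_\phi f_k:Z^1\to Z^0$ is compact, because its coefficients decay and it contains no derivative. Hence, on $\cR$,
\be\label{index}
 \partial_\phi F:X^1\to X^0\quad\mbox{is Fredholm of index }-1.
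\ee

We call a pulse $\phi\in X^1$ {\em regular} if $\partial_{(\phi,k)}F:X^1\times\mathbb R\to X^0$ is invertible. By the implicit function theorem, a regular pulse continues analytically to all nearby $(\beta,\alpha)$. Nearby values of $\beta$ give different pulses. Indeed, $u_{n+1}(t+1/v)=e^{-i(\omega-kv)/v}u_n(t)$, and the Jacobian of $(k,\beta)\mapsto(v,\omega-kv)$ is
\be\label{jac}
 v_k\omega_\beta-v_\beta(\omega_k-v)=-\frac4\beta\,[s^2\cos^2k+(c-\sigma)^2\sin^2k]\ne0.
\ee
Thus every model with a regular pulse belongs to $\cP$.

\subsection{Selection rule}\label{Sec:Rule}

The AL soliton is $Q=s\sech\beta z$. Put $a=Q_+/Q$ and $b=Q_-/Q$. These functions are bounded and satisfy
\be\label{ab}
 a+b=2c\,ab,\qquad (1+Q^2)\,ab=1.
\ee
The first relation reduces the nonlinear term to
\be\label{dec}
 f_k(Q;\alpha)=Q^3\big[(\alpha_2-\alpha_3)(e^{ik}a+e^{-ik}b)+\alpha_1+\Gamma ab+Ba^2+\bar Bb^2
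 +\alpha_8(e^{ik}a^3+e^{-ik}b^3)\big],
\ee
where
\begin{align}
 B&=\alpha_4+\alpha_6e^{2ik}+\frac{\alpha_9e^{3ik}+\alpha_{10}e^{-ik}}{2c},\\
 \Gamma&=4\alpha_3c\cos k+2\alpha_5\cos2k+\alpha_7+\frac{\alpha_9\cos3k+\alpha_{10}\cos k}{c}.
\end{align}
The first term in Eq.~(\ref{dec}) is a multiple of the AL nonlinearity. Therefore $\phi=Q/\sqrt{\alpha_2-\alpha_3}$ is a solution when
\be\label{kds}
 \alpha_1=\alpha_8=\Gamma=\re B=\im B=0,\qquad\alpha_2>\alpha_3.
\ee
This is the moving pulse of Ref.~\cite{kds}.

Near $\aAL$, only one linear combination of these five quantities has to vanish. For a resonance $q$, put $p=\sigma q$ and define
\be\label{N}
 N(\beta,k,q;\alpha)=\alpha_1+\frac{\sin^2k}{c^2}\,\Gamma+2\re(\nu B)+\chi\,\alpha_8,
\ee
with
\begin{align}
 \nu&=-\frac12+\frac{2\sin k\sin(k+q)+i\sin q}{2c}+\frac{ie^{-ik}\sin k}{2c^2},\label{nu}\\
 \chi&=\frac{\cos k+\re(\nu e^{ik})}{c}-\frac{2p\,(s^2+p^2)\sin^3k}{3c\,(c-\cos q)}.\label{chi}
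\end{align}
The function $N$ is linear in $\alpha$ and independent of $\alpha_2$. On $\cR$ we substitute $q=q(\beta,k)$, and $dN/dk$ denotes the derivative after this substitution.

\medskip\noindent{\bf Theorem 1.} {\em
(i) Let $(\beta_0,k_0)\in\cR$ and $\delta^0\in\mathbb R^{10}$. Suppose that $N=0$ and $dN/dk\ne0$ at $(\beta_0,k_0;\delta^0)$. Then for all $(\beta,\delta,\epsilon)$ near $(\beta_0,\delta^0,0)$ the model $\alpha=\aAL+\epsilon\delta$ has a moving pulse with $k$ near $k_0$ and $\phi=Q+O(\epsilon)$ in $X^1$. Both $k$ and $\phi$ are analytic in $(\beta,\delta,\epsilon)$, and the pulse is regular for $\epsilon\ne0$.

(ii) Let $\beta_0>0$ and $0<k_0<\pi$. Suppose that the models $\aAL+\epsilon_j\delta^j$, with $0\ne\epsilon_j\to0$ and $\delta^j\to\delta^0$, have pulses for which $(\beta_j,k_j)\to(\beta_0,k_0)$ and $\phi_j\to Q|_{\beta=\beta_0}$ in $Z^1$. Then $N(\beta_0,k_0,q;\delta^0)=0$ for every resonance $q$.}
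\medskip

The proof rests on the following lemma about the AL linearization $L=\partial_\phi F(Q;\beta,k,\aAL)$. Define the real-linear operators
\begin{align}
 Sw&=(bw)_++(aw)_--2w+(1-ab)(w+\bar w),\nonumber\\
 \tilde Sw&=(bw)_++(aw)_--2w+(1-ab)(w-\bar w).\label{S}
\end{align}
They are bounded on $Z^j$ and preserve $X^j$. For a resonance $q$ let $\Lambda(g)=\widehat{\tilde Sg}(q)/\hat Q(q)$, where $\hat Q(q)=\pi\sigma\sech(\pi q/2\beta)>0$. In the Appendix we prove that
\begin{gather}
 \tilde SL=\cD S,\label{inter}\\
 \Lambda\big(f_k(Q;\alpha)\big)=-r^2N(\beta,k,q;\alpha),\qquad r=\frac{c-\cos q}{\sin k}>0.\label{mel}
\end{gather}

\medskip\noindent{\bf Lemma.} {\em For all $\beta>0$ and $0<k<\pi$, the kernel of $L$ in $Z^1$ is spanned by $iQ$ and $Q'$, and $\Lambda L=0$. On $\cR$, the operator $L$ is an isomorphism of $X^1$ onto $\{g\in X^0:\Lambda(g)=0\}$.}

\medskip\noindent{\em Proof.} Equation (\ref{inter}) and $D(q)=0$ give $\Lambda L=0$.

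Let $Lw=0$ with $w\in Z^1$. Then $\cD Sw=0$, and so $Sw=0$. For $h=w/Q$ this reads
\be\label{rec}
 h_++h_--2h+2(1-ab)\re h=0,
\ee
which is a pair of second-order recurrences for $\re h$ and $\im h$. The four functions
\[
 g_1=iQ,\qquad g_2=Q',\qquad g_3=izQ,\qquad g_4=\partial_\beta Q
\]
are annihilated by $S$ (see the Appendix). They give the solutions $1$ and $z$ for $\im h$, and the solutions $-\beta\tanh\beta z$ and $\coth\beta-z\tanh\beta z$ for $\re h$. The discrete Wronskians of these pairs have absolute values $1$ and $\beta$. Hence $w=\sum p_jg_j$ with unique real 1-periodic functions $p_j$, which are locally in $H^1$ by Cramer's rule.

Differentiating the soliton family with respect to phase, position, $k$ and $\beta$ gives
\[
 Lg_1=Lg_2=0,\qquad Lg_3=i[(\omega_k-v)g_1+v_kg_2],\qquad Lg_4=i[\omega_\beta g_1+v_\beta g_2].
\]
Also $L(p_jg_j)=p_jLg_j-ivp_j'g_j$. By uniqueness of the coefficients, $Lw=0$ becomes
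\[
 p_3'=p_4'=0,\qquad vp_1'=(\omega_k-v)p_3+\omega_\beta p_4,\qquad vp_2'=v_kp_3+v_\beta p_4.
\]
The last two right-hand sides are constants. They vanish because $p_1$ and $p_2$ are periodic. By Eq.~(\ref{jac}), $p_3=p_4=0$, so $w$ is a constant combination of $iQ$ and $Q'$.

No nonzero combination of this kind lies in $X^1$. By Eq.~(\ref{index}), $LX^1$ is therefore closed and of codimension one in $X^0$. The functional $\Lambda$ is real on $X^0$, and it is nonzero since $\Lambda(Q^3)=-r^2$ by Eq.~(\ref{mel}). Its kernel is thus $LX^1$. \hfill$\square$

\medskip\noindent{\em Proof of Theorem 1.} (i) Set
\[
 G(w,k;\beta,\delta,\epsilon)=\epsilon^{-1}F(Q+\epsilon w;\beta,k,\aAL+\epsilon\delta)=Lw+f_k(Q;\delta)+O(\epsilon).
\]
This is a polynomial in $\epsilon$, and it is analytic in all variables. Since $N=0$, Eq.~(\ref{mel}) and the Lemma give a unique $w_0\in X^1$ with $G(w_0,k_0;\beta_0,\delta^0,0)=0$.

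At $\epsilon=0$ we have $\Lambda(G)=-r^2N$ identically in $k$. Differentiating at $k_0$, where $G$ and $N$ vanish, we obtain
\[
 \Lambda(\partial_kG)=-r^2\,dN/dk\ne0.
\]
So $\partial_kG$ spans a complement to the range of the injective operator $\partial_wG=L$. Hence $\partial_{(w,k)}G$ is invertible, and the analytic implicit function theorem applies. For $\epsilon\ne0$ we have $\partial_\phi F=\partial_wG$ and $\partial_kF=\epsilon\,\partial_kG$, so the pulse is regular.

(ii) Decrease $\mu$ if necessary, and take $L$ and $Q$ at $(\beta_0,k_0)$. After a translation and a phase rotation of $\phi_j$, both tending to zero, the difference $w_j=\phi_j-Q|_{\beta=\beta_j}$ is orthogonal to $iQ$ and $Q'$ in the real $L^2$ product. The operator $L$ is a compact perturbation of $\cD$, which is bounded below, so its range is closed. The Lemma then gives $\|w_j\|_1\le C\|Lw_j\|_0$. Equation (\ref{prof}) reads
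\[
 Lw_j+\epsilon_jf_{k_0}(Q;\delta^0)=o(\|w_j\|_1+|\epsilon_j|)\quad\mbox{in }Z^0.
\]
It follows that $w_j=O(\epsilon_j)$. Applying $\Lambda$, dividing by $\epsilon_j$ and letting $j\to\infty$ gives $N=0$. \hfill$\square$

\subsection{Solution I: narrow pulses for $\alpha_8\ne0$}

The closed-form solutions require $\alpha_8=0$. It turns out that this very term guarantees a zero of $N$.

\medskip\noindent{\bf Theorem 2.} {\em For every $\theta>0$ there is $\epsilon_0>0$ such that each model with
\be\label{cone}
 0<|\alpha-\aAL|<\epsilon_0,\qquad|\alpha_8|\ge\theta\,|\alpha-\aAL|
\ee
has a regular moving pulse. Consequently, the fraction of the ball $\{\alpha\in\cA:|\alpha-\aAL|<\epsilon\}$ occupied by $\cP$ tends to one as $\epsilon\to0$.}

\medskip\noindent{\em Proof.} Let $|\delta|=1$ and $\pi/4\le k\le3\pi/4$. Take $\beta$ large, so that $v>2$ and $(\beta,k)\in\cR$. The equation $D(q)=0$ gives
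\[
 p=\sin q+(c-\cos q)\cot k,\qquad
 \frac{\partial q}{\partial k}=-\frac{c-\cos q}{\sin^2k\,(\sigma-\cos q-\cot k\sin q)}=O(\beta).
\]
Insert this $p$ and $s^2=c^2-1$ in Eq.~(\ref{chi}). Then $\chi/c$ is a smooth function of $(1/c,k,q)$, periodic in $q$, which equals $-\frac23\cos k$ at $1/c=0$. The other terms of $N$ are themselves smooth in $(1/c,k,q)$ up to $1/c=0$, and periodic in $q$. Therefore, uniformly in $k$ and $\delta$,
\[
 N=-\tfrac23\,\delta_8\,c\cos k+O(1),\qquad
 \frac{dN}{dk}=\tfrac23\,\delta_8\,c\sin k+O(\beta).
\]
Fix $\beta$ so that $\theta c/\beta$ is sufficiently large. For every $\delta$ with $|\delta_8|\ge\theta$, the function $N$ then changes sign on the interval and has nonzero derivative. Theorem 1(i) applies at each such $\delta$. These $\delta$ form a compact set, so one $\epsilon_0$ serves for all of them.

Finally, $\alpha_8$ is not constant on $\cA$. The fraction of the ball excluded by the second inequality in Eq.~(\ref{cone}) is independent of the radius and tends to zero with $\theta$. \hfill$\square$

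\subsection{Solution II: continuation of the sech pulses}

For fixed $(\beta,k)$, let $V$ be the set of $\alpha\in\cA$ that satisfy Eq.~(\ref{kds}). It is a convex open part of a four-dimensional affine space, with coordinates $\alpha_3,\alpha_5,\alpha_6,\alpha_9$, and it contains $\aAL$. The next result does not require $\alpha$ to be close to $\aAL$.

\medskip\noindent{\bf Theorem 3.} {\em Let $(\beta,k)\in\cR$. For all $\alpha\in V$ outside a closed subset of measure zero in $V$, the pulse $Q/\sqrt{\alpha_2-\alpha_3}$ is regular. It then belongs to an analytic one-parameter family of moving pulses of the same model, and this family persists under all small changes of the coefficients, including $\alpha_1$ and $\alpha_8$.}

\medskip\noindent{\em Proof.} At this pulse, $\partial_{(\phi,k)}F$ is analytic in $\alpha\in V$ and Fredholm of index zero, by Eq.~(\ref{index}). Near each point of $V$, it fails to be invertible exactly where an analytic finite-dimensional determinant vanishes. Since $V$ is connected, it suffices to find one regular point.

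Take $\delta_2=2c\cos k-1$, $\delta_3=1$, $\delta_7=-4c\cos k$, and all other $\delta_j=0$. Then $\aAL+\epsilon\delta\in V$ for small $\epsilon$. At wavenumber $k'$, Eq.~(\ref{N}) gives
\[
 N=\frac4c\,(\cos k'-\cos k)\sin^2k',
\]
which has a simple zero at $k'=k$. The sech pulse has the form $Q+\epsilon w(\epsilon)$ with $w$ continuous at $\epsilon=0$. By uniqueness, $w(0)$ is the function $w_0$ in the proof of Theorem 1(i). The sech pulse is thus the pulse constructed there, and it is regular for small $\epsilon\ne0$. \hfill$\square$

\subsection{Solution III: wide pulses far from the AL model}

We now turn to small pulses with $k=\pi/2$ and $v$ close to $2$, the limit considered in Refs.~\cite{pr,pel,pmc}. Define
\begin{gather}
 \gamma=\alpha_1+2\alpha_4-2\alpha_5-2\alpha_6+\alpha_7,\nonumber\\
 \kappa_1=\alpha_2+2\alpha_8-2\alpha_9,\qquad
 \kappa_2=-\alpha_3+\alpha_8+\alpha_9-\alpha_{10},\qquad\kappa=\kappa_1+\kappa_2.
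\end{gather}

\medskip\noindent{\bf Theorem 4.} {\em Suppose that $\alpha^0\in\cA$ satisfies
\be\label{wide}
 \gamma=0,\qquad\kappa>0,\qquad3\kappa_2+m(m+2)\kappa\ne0\quad(m=0,1,2,\dots).
\ee
Then there are $\epsilon_0,\theta>0$ such that, whenever $|\alpha-\alpha^0|<\theta$ and $|\gamma(\alpha)|/\theta<\epsilon<\epsilon_0$, the model $\alpha$ has a moving pulse (\ref{ansatz}) with
\be\label{scal}
 k=\frac\pi2,\qquad v=2+\frac{\epsilon^2}3,\qquad\omega=2+\frac{\lambda\epsilon^3}3,\qquad\phi(z)=\epsilon\,\psi(\epsilon z).
\ee
The pair $(\psi,\lambda)\in X^1\times\mathbb R$ is continuous in $(\alpha,\epsilon)$. It tends to $(\kappa^{-1/2}\sech x,0)$ as $(\alpha,\epsilon,\gamma/\epsilon)\to(\alpha^0,0,0)$. In particular, $\alpha^0\in\cP$.}

\medskip\noindent{\em Proof.} We work in the variable $x=\epsilon z$, with $\mu=1/2$. Substituting Eq.~(\ref{scal}) in Eq.~(\ref{dnls}) and multiplying by $3/(i\epsilon^4)$ gives
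\be\label{long}
 (M_\epsilon\psi)'=W_\epsilon\equiv n_\epsilon(\psi)-i\lambda\psi-3ig|\psi|^2\psi,\qquad g=\gamma/\epsilon.
\ee
Here $M_\epsilon$ is the Fourier multiplier with symbol $m_\epsilon$, and
\[
 m_\epsilon(\xi)=1+\frac6{\epsilon^2}\Big(1-\frac{\sin\epsilon\xi}{\epsilon\xi}\Big),\qquad
 n_\epsilon(\psi)=-\frac{3i}\epsilon\Big[f\big(-i\psi(x-\epsilon),\psi,i\psi(x+\epsilon)\big)-\gamma|\psi|^2\psi\Big].
\]
Taylor expansion gives the limits
\[
 m_0=1+\xi^2,\qquad n_0(\psi)=6\big(\kappa_1|\psi|^2\psi'+\kappa_2\psi^2\bar\psi'\big).
\]
We treat $g$ as an independent parameter.

{\em Passage to the limit.} We invert the linear part, as Friesecke and Pego did for Fermi-Pasta-Ulam chains \cite{fp}. For $W\in iX^j$, the integral $\int W$ is imaginary. Let $IW$ be the decaying antiderivative of $W-\pi^{-1}(\int W)\sech x$. Then $I:iX^j\to X^{j+1}$ is bounded, and Eq.~(\ref{long}) follows from
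\be\label{Phi}
 \Phi_\epsilon(\psi,\lambda;\alpha,g)\equiv\Big(\psi-M_\epsilon^{-1}IW_\epsilon,\ \im\!\int W_\epsilon\Big)=0\quad\mbox{in }X^1\times\mathbb R.
\ee

First, $1/m_\epsilon\to1/m_0$ uniformly in the strip $|\im\xi|\le1/2$. To see this, note that $|m_0|\ge|\xi|^2+1/2$ there, and fix a small $\rho>0$. For $|\epsilon\xi|\le\rho$ we have $|m_\epsilon-m_0|\le C\rho^2|m_0|$. For $|\epsilon\xi|\ge\rho$ and small $\epsilon$, the quantity $1-\sin(\epsilon\xi)/(\epsilon\xi)$ is bounded away from zero, so both reciprocals are $O(\epsilon^2)$. Hence $M_\epsilon^{-1}\to M_0^{-1}$ in operator norm on $X^1$.

Second, by telescoping, $n_\epsilon$ is a finite sum of products of three factors. One factor is a difference quotient $[\psi(x\pm\epsilon)-\psi]/\epsilon$ or its conjugate. The other two are $\psi$ or $\bar\psi$, possibly shifted. The quotient is $O(\|\psi\|_1)$ in $Z^0$, and it differs from $\pm\psi'$ by $O(\epsilon\|\psi\|_1)$ in $Z^{-1}$. A shift changes $\psi$ by $O(\epsilon^{1/2}\|\psi\|_1)$ in the supremum norm. Multiplication by elements of $Z^1$ is bounded on $Z^0$ and on $Z^{-1}$. So the cubic forms $n_\epsilon$ are uniformly bounded from $X^1$ to $iX^0$, and converge in norm to $n_0$ from $X^1$ to $iX^{-1}$.

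Now write
\[
 M_\epsilon^{-1}IW_\epsilon-M_0^{-1}IW_0=(M_\epsilon^{-1}-M_0^{-1})IW_\epsilon+M_0^{-1}I(n_\epsilon-n_0).
\]
Since $M_0^{-1}$ gains two derivatives, $\Phi_\epsilon\to\Phi_0$ together with its first derivatives, uniformly on bounded sets.

At $\epsilon=g=0$ and $\alpha=\alpha^0$, Eq.~(\ref{Phi}) has the solution $\psi=\kappa^{-1/2}P$, $\lambda=0$, where $P=\sech x$. The derivative $\partial_{(\psi,\lambda)}\Phi_0$ there is the identity plus a compact operator, because $M_0^{-1}I$ is smoothing and $P$ decays exponentially. The theorem follows from the implicit function theorem once we show that its kernel is trivial.

{\em The kernel.} Let $\big(\kappa^{-1/2}(w_1+iw_2),\lambda\big)$ be in the kernel, with $w_1$ real and even and $w_2$ real and odd. These functions lie in $Z^3$, and they satisfy
\begin{gather*}
 (w_1''-w_1+6P^2w_1)'=0,\\
 w_2'''-w_2'+6P^2w_2'-12\zeta P(Pw_2'-P'w_2)=\lambda P,\qquad\zeta=\kappa_2/\kappa.
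\end{gather*}
The decaying solutions of the first equation are multiples of the odd function $P'$. Hence $w_1=0$.

In the second equation put $y=(w_2/P)'$ and $T=\tanh x$. Then $y$ is smooth and even, $y=O(e^{|x|/2})$, and
\be\label{hyp}
 y''-3Ty'+(2-12\zeta P^2)y=\lambda.
\ee
As $x\to+\infty$, every nonzero solution of the homogeneous equation grows like $e^x$ or $e^{2x}$. So Eq.~(\ref{hyp}) has at most one solution on $x>0$ that is $O(e^{x/2})$. Its left-hand side maps $P^l$ to $(l+1)(l+2)P^l-(l^2+4l+12\zeta)P^{l+2}$. The solution is therefore
\[
 y=\frac\lambda2\sum_{m\ge0}y_mP^{2m},\qquad y_0=1,\qquad
 \frac{y_{m+1}}{y_m}=\frac{m(m+2)+3\zeta}{(m+\frac32)(m+2)},
\]
and the series converges for $x>0$.

By Eq.~(\ref{wide}), no $y_m$ vanishes. The ratio is $1-3/(2m)+O(m^{-2})$, so $y_m\sim Cm^{-3/2}$ with $C\ne0$. As $x\to0^+$ we have $\sum_{m\ge1}m^{-1/2}P^{2m}\sim\sqrt\pi\,(1-P^2)^{-1/2}=\sqrt\pi/T$. Hence
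\[
 y'(x)=-\lambda T\sum_{m\ge1}m\,y_mP^{2m}\longrightarrow-\lambda C\sqrt\pi.
\]
Since $y$ is smooth and even, $\lambda=0$, and then $y=0$. Thus $w_2$ is an odd multiple of the even function $P$, so $w_2=0$. \hfill$\square$

\section{Analysis of the solutions}\label{Sec:Dis}

\subsection{Different moving pulses}

The following comments show what the theorems give in particular cases.

\begin{enumerate}

\item {\em The set $\cR$ contains all $(\beta,k)$ with $\sin k\ge1/2$.} Theorems 1(i) and 3 therefore also cover pulses slower than the maximal group velocity $2$. To prove this, we may assume $v\le2$. By the symmetry $(k,\xi)\to(\pi-k,-\xi)$, we may also assume $0<t\equiv\cot k\le\sqrt3$. Let $H=D/(2\sin k)$, so that $H'=\sigma-\sin(k+\xi)/\sin k$.

Clearly $H<0$ for $\xi\le0$. On $[0,\pi-2k]$, the function $\xi-\sin\xi-t(1-\cos\xi)$ decreases from zero. Hence $H\le(\sigma-1)\xi-t(c-1)<0$ there, because $\sigma-1\le(c-1)/3$ and $\xi\le2t$. On $[\pi-2k,2\pi]$ we have $H'>0$. Finally, $\sigma\le2$ implies $\beta<2.2$ and $c\le\sigma\sqrt{1+\beta^2}<2.42\,\sigma$. For $\xi\ge2\pi$ this gives $H\ge\sigma(2\pi-2.42\sqrt3)-2>0$. So $H$ has exactly one zero, and it is simple.

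\item If $\delta_4=\delta_6=\delta_8=\delta_9=\delta_{10}=0$, the resonance drops out of the selection rule, which becomes
\be\label{simple}
 \delta_1\cosh^2\beta+\sin^2k\,\big(4\delta_3\cosh\beta\cos k+2\delta_5\cos2k+\delta_7\big)=0.
\ee
For $\delta_1=0$ this is the condition $\Gamma=0$ of the sech pulse. Equation (\ref{simple}) shows how the on-site term deforms that curve of pulses.

\item The two parts of Theorem 1 give sharp thresholds. Suppose that only $\alpha_1,\alpha_2,\alpha_7$ are present, with $\delta_7\ne0$. Equation (\ref{simple}) becomes $\sin^2k=-(\delta_1/\delta_7)\cosh^2\beta$. Pulses thus bifurcate from moving AL solitons if and only if
\[
 -1<\delta_1/\delta_7<0.
\]
If only $\alpha_1,\alpha_2,\alpha_3$ are present, with $\delta_3\ne0$, the condition is $|\delta_1/\delta_3|<8/(3\sqrt3)$. In both cases a simple zero can be chosen with $\sin k\ge1/2$, so it lies in $\cR$.

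\item In the Salerno model only $\alpha_1$ and $\alpha_2$ are present, and $N=\delta_1\ne0$. No moving AL soliton persists in the sense of Theorem 1(ii), whatever its width and velocity. This agrees with Ref.~\cite{pmc}. It does not exclude pulses that stay away from these solitons; see Ref.~\cite{mcp}.

\item At $k=\pi/2$ the resonance is $q=0$, and
\[
 N=\alpha_1+\frac{\alpha_7-2\alpha_5+(\alpha_4-\alpha_6)(1+2c-c^2)}{c^2}.
\]
This tends to $\gamma$ as $\beta\to0$, in agreement with the first condition in Eq.~(\ref{wide}).

\item The last condition in Eq.~(\ref{wide}) is automatic when $\kappa$ and $\kappa_2$ are positive. For example, Theorem 4 applies to
\[
 f=\tfrac12|u_n|^2u_n+\tfrac14\bar u_n(u_{n+1}^2+u_{n-1}^2)+\tfrac12(|u_{n+1}|^2u_{n+1}+|u_{n-1}|^2u_{n-1}),
\]
for which $\gamma=0$, $\kappa=3/2$ and $\kappa_2=1/2$. This model has a moving pulse for every velocity slightly above $2$. Yet it has $\alpha_1\ne0$, $\alpha_8\ne0$ and $\alpha_2=\alpha_3$, each of which violates Eq.~(\ref{kds}).

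\end{enumerate}

\subsection{Periodic waves}

For moving periodic waves of small amplitude, no restriction on $\alpha$ is needed. This follows from a standard Lyapunov-Schmidt argument, which we include for comparison. Fix a period $N_p\ge3$, put $\ell=2\pi/N_p$ and $k_j=k+j\ell$, and substitute
\[
 u_n=e^{-i\Omega t}\sum_{j\in\mathbb Z}A_je^{ik_j(n-vt)},\qquad A_j\in\mathbb R,\qquad\sum(1+|j|)|A_j|<\infty.
\]
Equation (\ref{dnls}) becomes $(\Omega-2+vk_j+2\cos k_j)A_j+\mathcal N_j(A)=0$, with real cubic forms $\mathcal N_j$.

Choose $(\Omega,v)$ so that the linear coefficients vanish for $j=0,1$. The $j$th coefficient is then $2\re[e^{ik}(e^{ij\ell}-je^{i\ell}+j-1)]$. For $j\ne0,1$ we have $|je^{i\ell}-j+1|>1$. So, for all but countably many $k$, these coefficients and $v$ are nonzero. The implicit function theorem then gives the $A_j$ with $j\ne0,1$ as analytic functions of $A_0,A_1,\Omega,v$.

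A single harmonic generates no others. Hence the equations with $j=0$ and $j=1$ are divisible by $A_0$ and $A_1$, respectively. After division, their Jacobian with respect to $(\Omega,v)$ at $A=0$ is $\ell\ne0$. They can therefore be solved for all small $A_0,A_1$. When $A_0A_1\ne0$, the resulting wave has a nonconstant modulus of period $N_p$.

\section{Conclusions and future challenges}\label{Sec:Con}

We have proved that exact moving pulses occur on an open subset of the full nine-parameter family (\ref{dnls})--(\ref{cont}). The restriction $\alpha_1=\alpha_8=0$ and the additional constraint of Ref.~\cite{kds} are thus not needed for a pulse to move without radiation. Near the AL model the pulses are selected by the single function (\ref{N}), and the models that support them have density one. The open set also contains models arbitrarily far from the AL model.

We have not estimated the size of the neighbourhoods in Theorems 1--4, and we have not determined all of $\cP$. Pulses with several resonances are covered only by the necessary condition of Theorem 1(ii). The values excluded in Eq.~(\ref{wide}) call for a higher-order calculation. We have also not addressed stability. The identity (\ref{inter}) and the results of Ref.~\cite{py} on the third-order nonlinear Schr\"odinger equation are natural starting points for that problem.

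\section{Appendix}

Here we prove Eqs.~(\ref{inter}) and (\ref{mel}).

\medskip
{\bf Identities for the AL flow}
\medskip

We use an explicit auto-transformation of the AL chain. Such transformations are well known for integrable chains \cite{ay}. The intertwining relation obtained by linearizing it is a lattice counterpart of those used for continuous Schr\"odinger equations in Refs.~\cite{cgnt,mar}.

For a nonvanishing sequence, write $u=u_n$, $u_\pm=u_{n\pm1}$, $\rho=1+|u|^2$ and $U=u_++u_-$. Define
\[
 \Theta=\rho\,u_+u_-/u^2,\qquad Y=(\Theta-1)u.
\]
Let the dot denote differentiation along the vector field $\dot u=i\rho U$, and let $\Delta$ be the second difference. Then
\[
 -i\dot\Theta/\Theta=\Delta(\rho U/u)+\bar uU-u\bar U.
\]
We substitute
\[
 (\rho U/u)_\pm=\frac{\Theta_\pm u_\pm}u+\frac u{u_\pm}+u\bar u_\pm,\qquad
 \frac u{u_+}+\frac u{u_-}=\frac{\rho U}{\Theta u},\qquad\bar uU=\frac{(\rho-1)U}u.
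\]
This gives $-iu\dot\Theta=\Theta(Y_++Y_-)+(1-\Theta)\rho U$, and hence
\be
 \dot Y=i\Theta(Y_++Y_-).
\ee
The map $Y$ commutes with translations and with multiplication by $e^{i(kn+\vartheta)}$. In the moving frame we therefore have the pointwise identity
\be\label{Ymov}
 Y'(\phi)\big[iF(\phi;\beta,k,\aAL)\big]=i\cD Y+i\frac Y\phi\big(e^{ik}Y_++e^{-ik}Y_-\big),\qquad Y=Y(\phi).
\ee

By Eq.~(\ref{ab}), $Y$ vanishes on every function $e^{i(\xi z+\vartheta)}Q(z-z_0)$, for every $\beta$, and $Y'(Q)=S$. This shows that $Sg_j=0$ for $j=1,\dots,4$.

Now linearize Eq.~(\ref{Ymov}) at $Q$, where both $F$ and $Y$ vanish, in a smooth compactly supported direction $w$. The result is $S(iLw)=i\cD Sw$. Since $S(ig)=i\tilde Sg$, this is Eq.~(\ref{inter}). It extends to $Z^1$ by density.

\medskip
{\bf Identities for the Fourier integrals}
\medskip

With $\tau=s\tanh\beta z$ we have $a=1/(c+\tau)$, $b=1/(c-\tau)$, $Q^2=s^2-\tau^2$ and $\sigma Q'=-\tau Q$. These relations give Eq.~(\ref{ab}) and
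\begin{gather}
 2Q^3=s^2Q-\sigma^2Q'',\qquad Q^3a=cQ+\sigma Q'-Q_+,\nonumber\\
 Q^3a^2=(Q^3b)_+,\qquad Q^3a^3=(Q^3)_+,\qquad Q^3a^4=\big(cQ^3+\tfrac\sigma3(Q^3)'\big)_+.\label{ids}
\end{gather}
Let $K_{jl}=\widehat{Q^3a^jb^l}(q)/\hat Q(q)$. The reflection $z\to-z$ and Eq.~(\ref{ab}) give
\be\label{Krec}
 K_{lj}=\bar K_{jl},\qquad2cK_{j+1,l+1}=K_{j+1,l}+K_{j,l+1}.
\ee
In the rest of the Appendix we use the notation
\[
 E=e^{iq}=x+iy,\qquad\eta=c+ip-E,\qquad d=\re\eta=c-x,\qquad R=\re(E\bar\eta).
\]
Equations (\ref{ids}) and (\ref{Krec}) yield
\begin{gather*}
 K_{00}=\tfrac12(s^2+p^2)=\tfrac12|\eta|^2+R,\qquad K_{10}=\eta,\qquad K_{20}=E\bar\eta,\qquad K_{30}=EK_{00},\\
 K_{40}=E\Big(c+\frac{ip}3\Big)K_{00},\qquad K_{11}=\frac dc,\qquad K_{21}=\frac{E\bar\eta+d/c}{2c}.
\end{gather*}

By the definition (\ref{S}), for any complex number $A$,
\begin{gather}
 \Lambda\big(Q^3(Aa^jb^l+\bar Aa^lb^j)\big)=2\re(AC_{jl}),\label{LC}\\
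 C_{jl}=\bar EK_{j+1,l}+EK_{j,l+1}-2\re K_{jl}-2i\im K_{j+1,l+1}.\nonumber
\end{gather}
The $C_{jl}$ also satisfy Eq.~(\ref{Krec}). To evaluate them we use $Ed-i\im(E\bar\eta)=x\eta$ and $E^2\bar\eta=2RE-\eta$. These imply
\[
 J\equiv EK_{21}-\frac ic\im K_{21}=\frac{RE}c-\frac{d\eta}{2c^2}.
\]
We obtain
\begin{align*}
 C_{00}&=2R-2K_{00}=-|\eta|^2,\\
 C_{10}&=\bar\eta-2d+\frac{x\eta}c=-\frac{d\eta}c,\qquad
 C_{11}=\frac{\re C_{10}}c=-\frac{d^2}{c^2},\\
 C_{20}&=K_{00}\Big(1-\frac{iy}c\Big)-2R+J
 =\frac{|\eta|^2}2\Big(1-\frac{iy}c\Big)-\frac{dR}c-\frac{d\eta}{2c^2},\\
 C_{30}&=K_{00}\Big[c+\frac{ip}3-2x+\frac{E^2}{2c}-iy-\frac{ixp}{3c}-\frac{iy}{2c^2}\Big]+\frac J{2c}
 =\frac{dK_{00}}c\Big(\eta-\frac{2ip}3\Big)+\frac{C_{20}+C_{00}}{2c}.
\end{align*}
In the last line, the square bracket equals $(d/c)(\eta-2ip/3)-(1+iy/c)/(2c)$, and $J$ has been eliminated by means of the preceding line.

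So far $q$ was arbitrary. The resonance condition $D(q)=0$ says that $\im\eta=d\cot k$, that is,
\[
 \eta=ire^{-ik},\qquad d=r\sin k,\qquad R=r\sin(k+q).
\]
It follows that
\[
 \re(e^{ik}C_{10})=0,\quad C_{00}=-r^2,\quad C_{11}=-\frac{r^2\sin^2k}{c^2},\quad
 C_{20}=-r^2\nu,\quad2\re(e^{ik}C_{30})=-r^2\chi.
\]
Applying Eq.~(\ref{LC}) to each term of Eq.~(\ref{dec}) gives Eq.~(\ref{mel}).

\begin{thebibliography}{99}
\bibitem{book} P. G. Kevrekidis, {\it The Discrete Nonlinear Schr\"odinger Equation} (Springer, Berlin, 2009).
\bibitem{al} M. J. Ablowitz and J. F. Ladik, J. Math. Phys. {\bf 16}, 598 (1975); {\bf 17}, 1011 (1976).
\bibitem{ymk} J. Yang, B. A. Malomed, and D. J. Kaup, Phys. Rev. Lett. {\bf 83}, 1958 (1999).
\bibitem{ob} O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E {\bf 76}, 036603 (2007); arXiv:nlin/0610059.
\bibitem{pel} D. E. Pelinovsky, Nonlinearity {\bf 19}, 2695 (2006); arXiv:nlin/0603022.
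\bibitem{kds} A. Khare, S. V. Dmitriev, and A. Saxena, {\it Exact moving and stationary solutions of a generalized discrete nonlinear Schr\"odinger equation}, arXiv:nlin/0612012.
\bibitem{pmc} D. E. Pelinovsky, T. R. O. Melvin, and A. R. Champneys, Physica D {\bf 236}, 22 (2007).
\bibitem{pr} D. E. Pelinovsky and V. M. Rothos, Physica D {\bf 202}, 16 (2005).
\bibitem{mcp} T. R. O. Melvin, A. R. Champneys, and D. E. Pelinovsky, SIAM J. Appl. Dyn. Syst. {\bf 8}, 689 (2009).
\bibitem{bmr} A. Berger, R. S. MacKay, and V. M. Rothos, Discrete Contin. Dyn. Syst. B {\bf 4}, 911 (2004).
\bibitem{dmr} E. V. Doktorov, N. P. Matsuka, and V. M. Rothos, Phys. Rev. E {\bf 68}, 066610 (2003); arXiv:nlin/0311010.
\bibitem{fp} G. Friesecke and R. L. Pego, Nonlinearity {\bf 12}, 1601 (1999).
\bibitem{py} D. E. Pelinovsky and J. Yang, Chaos {\bf 15}, 037115 (2005).
\bibitem{ay} V. E. Adler and R. I. Yamilov, J. Phys. A {\bf 27}, 477 (1994).
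\bibitem{cgnt} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. {\bf 39}, 1070 (2007).
\bibitem{mar} Y. Martel, Probab. Math. Phys. {\bf 3}, 839 (2022).
\end{thebibliography}

\end{document}
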